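# A short proof that Stein framings can far exceed the Thurston–Bennequin number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mark, Piccirillo and Vafaee proved that the largest framing with which a knot has a Stein trace can exceed its maximal Thurston–Bennequin number by any amount. We give a short proof that uses the HOMFLY skein relation in place of Khovanov homology and computer calculation. It also shows that the framing and the concordance class can be held fixed.

## 1. Introduction

Let $X_n(K)$ be the 4-manifold obtained by attaching an $n$-framed 2-handle to $B^4$ along a knot $K$. Let $\mathrm{Sf}(K)$ be the largest $n$ for which $X_n(K)$ is a Stein domain, and let $\overline{tb}(K)$ be the maximal Thurston–Bennequin number. By Eliashberg's theorem [E], $X_n(K)$ is Stein whenever $n<\overline{tb}(K)$. Yasui [Y] recorded the converse as an open problem and gave conditional counterexamples. Mark, Piccirillo and Vafaee settled it.

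**Theorem A** [MPV]. *For every $m\ge 0$ there is a knot $J$ with $\mathrm{Sf}(J)\ge \overline{tb}(J)+m$.*

Theirs is the only proof I know of. It takes pairs of knots with a common trace from the annulus-twist theorem of [AJLO] and applies Ng's Khovanov bound [N1]. Evaluating that bound takes four inductions with long exact sequences, two long diagrammatic isotopies, and several computer calculations. The framings in their examples tend to $-\infty$. (The paper [MPV] also proves an independent upper bound on $\mathrm{Sf}$, which we do not discuss.)

We give a simpler proof of a stronger statement.

**Theorem B.** *Let $G$ be a knot and let $n<\overline{tb}(G)$. For every integer $k$ there is a band sum $J$ of $G$ with a split unknot such that $X_n(J)$ is Stein and $\overline{tb}(J)\le k$.*

Taking $G$ to be the unknot, $n=-2$ and $k=-2-m$ gives Theorem A, with $J$ a ribbon knot. Beyond basic Kirby calculus and contact topology, the proof uses only Eliashberg's theorem and the classical HOMFLY bound on $\overline{tb}$. Our knots are constructed recursively, whereas those of [MPV] are given by explicit diagrams.

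**The idea.** The trace of any such band sum is a fixed manifold $W$ with one more 2-handle, which follows the band. For a suitable Stein structure on $W$, every Legendrian band gives a Stein trace. There is a curve $\beta$ that is unknotted in $\partial W$ but is a twisted Whitehead double in $S^3$. A detour around $\beta$ keeps the band Legendrian in $\partial W$ and lowers the HOMFLY bound of the knot in $S^3$. We repeat this detour.

## 2. Standard tools

Bands are always taken as thin as needed.

### Stein handles

Attaching a 1-handle to a Stein domain gives a Stein domain. So does attaching a 2-handle along a Legendrian knot with framing one less than the contact framing [E, Go].

### Legendrian bands

Let $\xi$ be a contact structure on a 3-manifold and let $R$ be a vector field transverse to $\xi$. Thus $R$ gives the contact framing of every Legendrian curve. Let $\Lambda$ be a Legendrian 1-manifold. Call a band attached to $\Lambda$ *Legendrian* if it is tangent to $\xi$ along its core.

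**(L1)** *Insert $N$ left-handed full twists in a band attached to $\Lambda$. For all large $N$, the result can be made Legendrian by an ambient isotopy that fixes $\Lambda$ and is supported near the band.*

To see this, rotate the ends of the band about $\Lambda$ until they agree with $\xi$ as oriented planes. Then approximate the core by a Legendrian arc [Ge, §3.3]. The band now differs from $\xi$ by a whole number of twists, and each stabilization of the core adds a left-handed twist to the contact framing.

**(L2)** *A band sum along a Legendrian band can be made Legendrian by an isotopy, supported near the band, during which it is never tangent to $R$.*

To see this, choose coordinates near the core in which $\xi=\ker(du-t\,ds)$ and the core lies on the $s$-axis. The band and the adjacent pieces of $\Lambda$ project injectively to the $(s,t)$-plane. The projection of each of the two new arcs has a Legendrian lift with the required endpoints once $\int t\,ds$ has the right value. The error tends to zero with the width of the band, so a $C^1$-small bump in the projection corrects it.

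### The zeroth HOMFLY coefficient

Normalize the HOMFLY polynomial by $v^{-1}P_+-vP_-=zP_0$ and $P(\text{unknot})=1$. Put $x=v^2$. For a knot $K$ and an oriented link $L=K_1\cup\dots\cup K_r$, define
$$\Gamma(K)=P_K(v,0)\in\mathbb Z[x^{\pm1}],\qquad \Gamma(L)=x^{\mathrm{lk}(L)}\,\Gamma(K_1)\cdots\Gamma(K_r),$$
where $\mathrm{lk}(L)$ is the sum of the pairwise linking numbers. The polynomial $\Gamma(K)$ does not depend on the orientation of $K$.

For a two-component link $L$, the coefficient of $z^{-1}$ in $P_L$ is $(v^{-1}-v)\Gamma(L)$ [LM]. So at a crossing of a knot the skein relation reads
$$\Gamma(K_+)=x\,\Gamma(K_-)+(1-x)\,\Gamma(K_0). \tag{1}$$
Evaluating (1) and its derivative at $x=1$ shows that $\Gamma(K)(1)=1$ and $\Gamma(K)'(1)=0$ for every knot. Hence
$$\Gamma(L)'(1)=\mathrm{lk}(L). \tag{2}$$

Write $\operatorname{ord}p$ for the lowest exponent of $x$ in $p$. The Morton–Franks–Williams inequality gives $\overline{tb}(K)\le\min\deg_vP_K-1$; see [FT], or [N2] for a short proof. In particular,
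$$\overline{tb}(K)\le 2\operatorname{ord}\Gamma(K)-1. \tag{3}$$

Write $p_N\to p$ if $\operatorname{ord}(p_N-p)\to\infty$. Such limits respect sums and products. If $p\ne0$, then $\operatorname{ord}p_N=\operatorname{ord}p$ for large $N$.

Let $K$ be an oriented band sum of the two components of a link $L$. Let $K^N$ be the result of inserting $N$ left-handed full twists in the band. The edges of the band are oppositely oriented, so the new crossings are positive. Changing one removes a full twist, and smoothing one gives $L$. By (1),
$$\Gamma(K^N)-\Gamma(L)=x^N\bigl(\Gamma(K)-\Gamma(L)\bigr),\qquad\text{so}\qquad \Gamma(K^N)\to\Gamma(L). \tag{4}$$

The polynomial $\Gamma$ has previously been used to distinguish knots with a common surgery [KP, HPW].

## 3. The trace of a band sum

Fix $G$ and $n<\overline{tb}(G)$. Let $D\subset S^3$ be a disc disjoint from $G$, and let $U=\partial D$. Giving $G$ the framing $n$ and putting a dot on $U$ yields a Kirby diagram of
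$$W=X_n(G)\,\natural\,(S^1\times B^3),$$
which is Stein.

Let $E$ be the complement of open tubes around $G$ and $U$. We do the surgeries in smaller tubes, so a neighbourhood of $E$ lies in both $S^3$ and $\partial W$. **Framings, linking numbers and $\Gamma$ are always computed in $S^3$.** Fix meridians $\mu_G,\mu_U\subset\partial E$.

Consider bands $b$ from $G$ to $U$ that are radial in the two tubes, and whose core meets $E$ in an arc $c$ from $\mu_G$ to $\mu_U$. Let $b^\perp$ be a band with core $c$ that is transverse to $b$. In other words, turn $b\cap E$ through a right angle about $c$. Then $b^\perp$ joins $\mu_G$ to $\mu_U$. Put
$$K_b=G\,\#_b\,U,\qquad \kappa_b=\mu_G\,\#_{b^\perp}\,\mu_U .$$

The next lemma is a form of the usual handle decomposition of a ribbon complement [GS, §6.2].

**Lemma 1.** *$X_n(K_b)$ is obtained from $W$ by attaching a $0$-framed 2-handle along $\kappa_b$.*

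*Proof.* Draw $K_b$ using, in place of $U$, a $0$-framed parallel $U'$ just outside the tube around $U$. Add $U$ as a dotted circle and $\mu_U$ as a $0$-framed 2-handle. A dotted circle and a $0$-framed meridian that links nothing else can be erased together, so this diagram describes $X_n(K_b)$.

In the $0$-surgery on $U$, the curve $U'$ bounds a disc that runs into the tube and across the surgery torus. This disc meets $\mu_U$ once. Shrinking it turns $U'$ into a small meridian of $\mu_U$. The move is a slide over the dotted circle, and it preserves the framing $n$ because $K_b$ has linking number zero with that circle.

The knot is now $G$ with a finger along $b$ whose tip clasps $\mu_U$. Retract the finger, dragging $\mu_U$ with it. The $n$-framed curve becomes $G$, and the $0$-framed curve becomes $\kappa_b$. ∎

## 4. Lassos

Call $b$ a *lasso* if its core crosses the interior of $D$ exactly once, transversely and inside $E$. The part of $b$ from this crossing to its end on $U$ is its *loop*. Put
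$$\Delta(b)=\Gamma(K_b)-\Gamma(G).$$

**Lemma 2.** *For a lasso $b$,*
$$\Delta(b)=(1-x)\bigl(\Gamma(L_1(b))-\Gamma(L_2(b))\bigr), \tag{5}$$
*where $L_1(b)$ and $L_2(b)$ are two-component links obtained from $K_b$ by changes near $D$. In each link, the two edges of the loop lie on different components. Moreover, some lasso has $\Delta(b)\neq0$.*

*Proof.* Draw $D$ as a small round disc, with $b$ passing under one side of $U$ and over the other. At one side, the two edges of $b$ make one positive and one negative crossing with $U$. Changing both crossings frees $b$ from $D$, and so turns $K_b$ into $G$.

Change the positive crossing first, and call the intermediate knot $K'$. Two applications of (1) give
$$\Gamma(K_b)=x\Gamma(K')+(1-x)\Gamma(L_1),\qquad \Gamma(G)=x\Gamma(K')+(1-x)\Gamma(L_2),$$
where $L_1$ and $L_2$ are the two smoothings. Subtracting gives (5).

Starting on $G$, the knot runs out along one edge of $b$, around $U$, and back along the other edge. So smoothing a crossing of $U$ with one edge splits off a component made of that edge of the loop and an arc of $U$. The other edge stays on the component that runs along $G$. The edge split off in $L_1$ is not the edge split off in $L_2$.

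The two edges are oppositely oriented. Passing the loop through a strand of $G$ therefore changes $\mathrm{lk}(L_1)$ and $\mathrm{lk}(L_2)$ by $1$ in opposite directions. So some lasso has $\mathrm{lk}(L_1)\ne\mathrm{lk}(L_2)$, and then $\Delta(b)\ne0$ by (2) and (5). ∎

## 5. A curve that is knotted in $S^3$ but not in $\partial W$

Let $\lambda$ be the $n$-framed parallel of $G$, drawn on a torus just outside the tube around $G$ and framed by that torus. Let $\beta\subset E\setminus D$ be the Whitehead double of this framed knot, with a **negative** clasp.

In $\partial W$, the curve $\lambda$ bounds a disc that induces its framing. So there $\beta$ is the untwisted double of an unknot, and is itself **unknotted**. It has a Seifert surface near $\lambda$, so its Seifert framings in $\partial W$ and in $S^3$ agree.

In $S^3$, changing a clasp crossing unknots $\beta$. Smoothing that crossing gives two oppositely oriented copies of $G$ with linking number $-n$. By (1),
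$$x\,\Gamma(\beta)=1-(1-x)\,x^{-n}\,\Gamma(G)^2 .$$
The last term has positive order, since $n<\overline{tb}(G)<2\operatorname{ord}\Gamma(G)$ by (3). Therefore
$$\operatorname{ord}\Gamma(\beta)=-1. \tag{6}$$
For example, if $G$ is the unknot and $n=-2$, then $\beta$ is a stevedore knot and $\Gamma(\beta)=x^{-1}-x+x^2$.

**Lemma 3.** *There is a Stein structure on $W$ whose boundary contact structure $\xi$ has the following properties.*

1. *$\beta$ is Legendrian with contact framing $-1$.*
2. *$\mu_G$ and $\mu_U$ are Legendrian, and their contact framings sum to $1$.*
3. *Some lasso $b$ has $\Delta(b)\ne0$ and $b^\perp$ Legendrian.*

*Proof.* Start with any Stein structure on $W$. We may pull it back by any orientation-preserving diffeomorphism of $W$, in particular by one that extends an isotopy of $\partial W$. Since $\beta$ is unknotted in $\partial W$, one such isotopy makes it the standard Legendrian unknot in a Darboux ball. This gives property 1. A second isotopy, supported away from $\beta$, makes $\mu_G$ and $\mu_U$ Legendrian.

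The belt sphere of the 1-handle is $D\cap E$ capped off through the surgery torus. It misses $\beta\cup\mu_G$ and meets $\mu_U$ once. So the cocore has a neighbourhood $[0,1]\times B^3$ that misses $\beta\cup\mu_G$ and meets $\mu_U$ in an arc $[0,1]\times\{p\}$. Rotate $B^3$ about the axis through $p$, making one full turn along $[0,1]$. This diffeomorphism of $W$ fixes $\mu_U$ and changes its framing by one. Pulling back by a suitable power gives property 2.

Finally, take a lasso with $\Delta\ne0$ from Lemma 2, disjoint from $\beta$. By (4) with $L=G\cup U$, inserting $N$ left-handed twists multiplies $\Delta$ by $x^N$, so $\Delta$ stays nonzero. For large $N$, (L1) gives an isotopy that makes $b^\perp$ Legendrian and fixes $\beta\cup\mu_G\cup\mu_U$. Pulling back by it gives property 3. ∎

Fix this Stein structure and a vector field $R$ transverse to $\xi$. Call a lasso $b$ *good* if $b^\perp$ is Legendrian and $\Delta(b)\neq0$.

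## 6. The detour

**Lemma 4.** *If $b$ is good, then there is a good lasso $b'$ with $\operatorname{ord}\Delta(b')=\operatorname{ord}\Delta(b)-1$.*

*Proof.* Write $Z_\pm$ for the small push-offs of a set $Z$ along $\pm R$. Along $c$, the band $b^\perp$ is tangent to $\xi$, so $b$ is transverse to $\xi$. We may therefore take the edges of $b\cap E$ to be $c_+$ and $c_-$. After a small Legendrian isotopy, $\beta$ is disjoint from $c$.

Choose a band in $E\setminus D$ that joins the loop part of $c$ to $\beta$. For large $N$, insert $N$ left-handed twists in it and use (L1) to obtain a Legendrian band $a_N$. By (L2), the arc $c\,\#_{a_N}\beta$ can be made Legendrian without changing the framing given by $R$. Reroute $b$ along this arc, again using the two push-offs as edges. The result is a lasso $b_N$ that agrees with $b$ near $D$, and $b_N^\perp$ is Legendrian. Up to isotopy its edges are
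$$c_+\,\#_{(a_N)_+}\,\beta_+\qquad\text{and}\qquad c_-\,\#_{(a_N)_-}\,\beta_- .$$
The curves $\beta_+$ and $\beta_-$ inherit opposite orientations from $K_{b_N}$.

Fix $i\in\{1,2\}$. By Lemma 2 we can write $L_i(b)=A\cup B$, where $A$ contains the loop part of $c_+$ and $B$ contains that of $c_-$. The components of $L_i(b_N)$ are band sums of $A\cup\beta_+$ and of $B\cup\beta_-$. Taken on its own, each is formed along a fixed band with $N$ left-handed twists inserted. Each band misses the other component, so the two components have linking number $\mathrm{lk}(A\cup\beta_+,\,B\cup\beta_-)$. Applying (4) to each component gives
$$\Gamma(L_i(b_N))\ \to\ x^{\mathrm{lk}(A\cup\beta_+,\,B\cup\beta_-)}\,\Gamma(A\cup\beta_+)\,\Gamma(B\cup\beta_-)\ =\ \Gamma\bigl(L_i(b)\cup\beta_+\cup\beta_-\bigr).$$

The curves $\beta_\pm$ are oppositely oriented parallels of $\beta$ with framing $-1$. So $\mathrm{lk}(\beta_+,\beta_-)=1$, and their linking numbers with $L_i(b)$ cancel. The limit is therefore $x\,\Gamma(\beta)^2\,\Gamma(L_i(b))$. By (5),
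$$\Delta(b_N)\ \to\ x\,\Gamma(\beta)^2\,\Delta(b).$$
By (6), the right side is nonzero and has order $\operatorname{ord}\Delta(b)-1$. Take $b'=b_N$ with $N$ large. ∎

**Proof of Theorem B.** Let $b$ be any good lasso. By (L2), $\kappa_b$ is isotopic to a Legendrian knot whose contact framing is the framing that $R$ induces on $\kappa_b$. The field $R$ is transverse to $b^\perp$, and $\mathrm{lk}(\mu_G,\mu_U)=0$. So this framing is the sum of the contact framings of $\mu_G$ and $\mu_U$, which is $1$. By Lemma 1 and Eliashberg's theorem, $X_n(K_b)$ is Stein.

By Lemmas 3 and 4, there are good lassos with $\operatorname{ord}\Delta(b)$ arbitrarily negative. Since $\Gamma(K_b)=\Gamma(G)+\Delta(b)$ and $G$ is fixed, $\operatorname{ord}\Gamma(K_b)$ is also arbitrarily negative. By (3), some good lasso has $\overline{tb}(K_b)\le k$. Take $J=K_b$. ∎
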